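# Classification of function spaces with two anisotropic Littlewood–Paley characterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines all spaces of distributions that have a Littlewood–Paley characterization, in terms of Peetre maximal functions, for each of two expansive matrices $A,B\in\mathrm{GL}(d,\mathbb R)$. If $A$ and $B$ are not equivalent, then every such space that is homogeneous under dilations is a lattice of functions. In particular, a homogeneous space with the Fatou property on which the Calderón–Zygmund operators of two non-equivalent homogeneities are bounded is a lattice of functions. Without homogeneity, the common spaces are described by lattice quasi-norms of frequency blocks, whose lengths are bounded, logarithmic or linear in the scale.

## 1. Introduction

Fix an expansive matrix $A\in\mathrm{GL}(d,\mathbb R)$ and a Schwartz function $\varphi$ with $\widehat\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\sum_{i\in\mathbb Z}\widehat\varphi((A^*)^i\xi)=1$ for $\xi\ne0$. Put $\varphi_i=|\det A|^i\varphi(A^i\cdot)$. For a tempered distribution modulo polynomials $f\in\mathcal S'/\mathcal P$, the Peetre maximal functions are
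$$\varphi^{**}_{i,\beta}f(x)=\sup_{z\in\mathbb R^d}\frac{|f*\varphi_i(x+z)|}{(1+|A^iz|)^\beta}.$$

A *lattice* $Y$ on $\mathbb R^d$ or $\mathbb R^d\times\mathbb Z$ is given by a $[0,\infty]$-valued quasi-norm on measurable functions, modulo null sets, with two properties: $|F|\le|G|$ implies $\|F\|_Y\le\|G\|_Y$, and $0\le F^{(n)}\uparrow F$ implies $\|F^{(n)}\|_Y\uparrow\|F\|_Y$ (the Fatou property). Functions $F=(F_i)_{i\in\mathbb Z}$ on $\mathbb R^d\times\mathbb Z$ are called *arrays*. A lattice of arrays is also required to satisfy $\|\tau F\|_Y\asymp\|F\|_Y$ for the shift $(\tau F)_i=F_{i-1}$.

A quasi-normed space $X\subseteq\mathcal S'/\mathcal P$ will be called an *$A$-space* if, for some lattice of arrays $Y$ and some $\beta>0$,
$$\|f\|_X\asymp\big\|(\varphi^{**}_{i,\beta}f)_{i\in\mathbb Z}\big\|_Y,\qquad f\in\mathcal S'/\mathcal P,\tag{1.1}$$
where $\|f\|_X=\infty$ for $f\notin X$. A space is *$A$-homogeneous* if there are $\lambda_n>0$ with $\|f(A^n\cdot)\|_X\asymp\lambda_n\|f\|_X$, uniformly in $f$ and $n\in\mathbb Z$.

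Definition (1.1) follows the approach of [11]. It includes the Triebel–Lizorkin spaces $\dot{\mathbf F}^\alpha_{p,q}(A)$ of [2] for all parameters, see [9, Theorem 3.1], and the Besov spaces. It also includes every weighted, Morrey, Lorentz, Orlicz, mixed-norm or variable exponent variant that has a Peetre maximal characterization. Neither convexity nor translation invariance is assumed.

Two expansive matrices are *equivalent* if their homogeneous quasi-norms are comparable. Bownik [1] proved that this relation classifies the Hardy spaces $H^p(A)$, $p\le1$. Cheshmavar and Führ [4] treated Besov spaces. Koppensteiner, van Velthoven and Voigtlaender [9] treated Triebel–Lizorkin spaces: the only ones shared by non-equivalent matrices are $\dot{\mathbf F}^0_{p,2}=L^p$, $1<p<\infty$. See [16] for inhomogeneous spaces and [3] for a recent survey.

Each of these theorems compares members of one scale built on $L^p$. The objective here is to remove the restriction to a scale, and to find all spaces that are both $A$-spaces and $B$-spaces.

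### 1.1. Main results

Let $M_Ah(x)$ be the supremum of the averages of $|h|$ over the sets $x+A^i\mathbb B$, $i\in\mathbb Z$, where $\mathbb B$ is the open unit ball. A lattice $E$ on $\mathbb R^d$ satisfies the *Fefferman–Stein inequality for $A$* if
$$\Big\|\Big(\sum_\nu(M_Ah_\nu)^2\Big)^{1/2}\Big\|_E\lesssim\Big\|\Big(\sum_\nu|h_\nu|^2\Big)^{1/2}\Big\|_E.$$

**Theorem 1.1.** *Let $A,B$ be non-equivalent expansive matrices, and let $X$ be an $A$-homogeneous $A$-space. The following are equivalent:*

1. *$X$ is a $B$-space.*
2. *There is a lattice $E$ on $\mathbb R^d$, satisfying the Fefferman–Stein inequality for both $A$ and $B$, such that $f\mapsto f+\mathcal P$ is an isomorphism of $E$ onto $X$.*

Thus a homogeneous space with two different anisotropies consists of functions, and its quasi-norm depends only on $|f|$, up to equivalence. It can measure neither smoothness nor cancellation. This explains the exception $L^p$ in [9] and identifies the exceptions in every other homogeneous scale.

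The theorem has a consequence that does not mention Littlewood–Paley theory. Let $\rho_A$ be the step quasi-norm of $A$. Let $\mathrm{CZ}_m(A)$ consist of the operators of norm at most one on $L^2$ whose kernel $K\in\mathcal S(\mathbb R^{2d})$ has all moments vanishing in each variable and satisfies the standard estimates
$$\big|\partial^\mu[K(A^n\cdot,A^n\cdot)](x,y)\big|\le|\det A|^{-n}\quad\text{for }\rho_A(x-y)=1,\ |\mu|\le m,\ n\in\mathbb Z.$$
A quasi-normed space $X\subseteq\mathcal S'/\mathcal P$ has the *Fatou property* if $\|f\|_X\le\liminf\|f_n\|_X$ whenever $f_n\to f$ in $\mathcal S'/\mathcal P$.

**Corollary 1.2.** *Let $A,B$ be non-equivalent, and let $X\subseteq\mathcal S'/\mathcal P$ be an $A$-homogeneous quasi-normed space with the Fatou property. If $\mathrm{CZ}_m(A)\cup\mathrm{CZ}_m(B)$ is uniformly bounded on $X$ for some $m$, then $X$ is a lattice of functions as in Theorem 1.1(2).*

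Without homogeneity there are further common spaces. To describe them, fix strictly increasing integer sequences $(n_k)_{k\in\mathbb Z}$, $(m_k)_{k\in\mathbb Z}$ such that, for some $\kappa>0$,
$$\kappa\le\|A^{n_k}B^{-m_k}\|\le\tfrac12,\qquad\kappa\le\|B^{m_k}A^{-n_{k+1}}\|\le\tfrac12.\tag{1.2}$$
Such sequences always exist. They divide $\mathbb Z$ into *blocks* $I_k=(n_{k-1},n_k]$ and $J_k=(m_{k-1},m_k]$. Put
$$\Phi_k=\sum_{i\in I_k}\varphi_i,\qquad(\Sigma_AF)_k=\Big(\sum_{i\in I_k}|F_i|^2\Big)^{1/2},\qquad(\Sigma_BF)_k=\Big(\sum_{j\in J_k}|F_j|^2\Big)^{1/2}.$$
For $N>d$ and $T\in\mathrm{GL}(d,\mathbb R)$, define
$$P_Th(x)=|\det T|\int\frac{|h(y)|\,dy}{(1+|T(x-y)|)^N},\qquad P^AF=(P_{A^i}F_i)_i,\qquad P^BF=(P_{B^j}F_j)_j.$$

**Theorem 1.3.** *Let $A,B$ be expansive. A space $X$ is both an $A$-space and a $B$-space if and only if*
$$\|f\|_X\asymp\big\|(f*\Phi_k)_{k\in\mathbb Z}\big\|_E,\qquad f\in\mathcal S'/\mathcal P,$$
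*for a lattice of arrays $E$ that satisfies, for some $N>d$ and all arrays $F$,*
$$\|\Sigma_AP^AF\|_E\lesssim\|\Sigma_AF\|_E,\qquad\|\Sigma_BP^BF\|_E\lesssim\|\Sigma_BF\|_E.\tag{1.3}$$
*In each of the directions $k\to\pm\infty$, the length of $I_k$ is comparable to one of $1$, $\log|n_k|$ and $|n_k|$.*

So all structure inside a block disappears. Between blocks there is much freedom: for instance, $E=\ell^q(L^p)$ satisfies (1.3) for $1<p<\infty$ and every $q$. For $A=2I_2$, the matrix $B=\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$ gives logarithmic blocks, and $B=\operatorname{diag}(2,4)$ gives linear blocks. Linear blocks correspond to doubly exponential frequency decompositions, such as those defining the truncated spaces of [6].

As an illustration, let $Z$ be any lattice on $\mathbb R^d$, let $0<q\le\infty$, and let $\sigma_i>0$ satisfy $\sigma_{i+1}\asymp\sigma_i$. Define $\dot{\mathbf F}^\sigma_{Z,q}(A)$ and $\dot{\mathbf B}^\sigma_{Z,q}(A)$ by (1.1), using $\big\|\|(\sigma_iF_i)\|_{\ell^q}\big\|_Z$ and $\|(\sigma_i\|F_i\|_Z)\|_{\ell^q}$, respectively. For $Z=L^p$ we take $\beta$ large, which gives the usual spaces of generalized smoothness.

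**Corollary 1.4.** *Let $A,B$ be non-equivalent. If $\dot{\mathbf F}^\sigma_{Z,q}(A)$ or $\dot{\mathbf B}^\sigma_{Z,q}(A)$ is a non-zero $B$-space, then*
$$q=2\quad\text{and}\quad\sigma_i\asymp\sigma_{n_k}\ \text{ for }i\in I_k,\ k\in\mathbb Z.\tag{1.4}$$
*For $Z=L^p$ with $0<p<\infty$, the first space is a $B$-space precisely when (1.4) holds and $p>1$. The second is a $B$-space precisely when (1.4) holds and $p=2$.*

For example, $\sigma_i=(1+|i|)^s$ is allowed for every pair of matrices. The weight $\sigma_i=\exp\sqrt{|i|}$ is allowed for the first pair above, but not for the second.

### 1.2. Methods

*Necessary conditions.* The proofs in [9] exploit that an annulus for one matrix may meet many annuli for the other, and then compute $L^p$-norms using Khintchine's inequality. The same geometric fact is used here, but the quasi-norm is unknown, and neither randomization nor duality is available.

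We use a modulation that is negligible at the relevant $B$-scales, yet moves a whole block of $A$-scales into a single $A$-annulus. It is applied to a function whose modulus equals its square function at every point. This function is built by a Rudin–Shapiro recursion, following Fournier [7], with coefficients that vary in space, in the spirit of Uchiyama [15].

*Sufficient conditions.* We derive Littlewood–Paley inequalities from (1.3) by means of sparse operators. For Banach function spaces on isotropic $\mathbb R^d$, closely related implications are due to Rutsky [13], Nieraeth [12], and Sawano, Izuki and Noi [14]. A version for quasi-norms and for blocks of scales is needed here, and we prove it without duality.

### 1.3. Organization

Section 2 constructs the blocks, and Section 3 collects basic properties of $A$-spaces. Necessary conditions are obtained in Section 4. Section 5 contains the sufficient conditions and completes the proofs. The sparse estimates are placed in an appendix.

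### 1.4. Notation

We write $b=|\det A|$, $v(x)=1+|x|$, $w=v^{-N}$ and $e_\xi(x)=e^{2\pi\mathrm i\xi\cdot x}$. For a kernel $\phi$, put $\phi_T=|\det T|\phi(T\cdot)$, so that $P_Th=w_T*|h|$. The *spectrum* of a distribution is the support of its Fourier transform. The array with the single entry $h$ at position $n$ is $h\delta_n$, and $\Sigma F=(\sum_{i\in\mathbb Z}|F_i|^2)^{1/2}$. Non-negative functions may take the value $\infty$. A set of integers is *$L$-separated* if distinct elements differ by at least $L$. The analogues of $\varphi_i$ and $\Phi_k$ for $B$ are $\psi_j$ and $\Psi_k=\sum_{j\in J_k}\psi_j$.

## 2. Expansive matrices and blocks

### 2.1. Expansive matrices

All eigenvalues of an expansive matrix $A$ have modulus greater than one, so $\|A^{-n}\|$ decays exponentially as $n\to\infty$. There is an open centred ellipsoid $\Omega$ with $\Omega\subseteq A\Omega$, and $\rho_A=b^i$ on $A^{i+1}\Omega\setminus A^i\Omega$. With Lebesgue measure, $(\mathbb R^d,\rho_A)$ is a space of homogeneous type [1].

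Put $c=\ln|\det A|/\ln|\det B|$ and
$$\omega(n)=1+\log\|A^nB^{-\lfloor cn\rfloor}\|.$$
The determinant of this matrix has modulus in $[1,|\det B|]$, so $\omega\ge1$. By [1, Lemma 10.2], $A$ and $B$ are equivalent if and only if $\omega$ is bounded.

### 2.2. Blocks

**Lemma 2.1.** *Sequences satisfying (1.2) exist. For any such sequences,*
$$n_{k+1}-n_k\asymp\omega(n_k)\asymp\omega(n_{k+1}).$$
*In each of the directions $n\to\pm\infty$, the function $\omega$ is comparable to $1$, $\log|n|$ or $|n|$. The blocks $I_k$ have bounded length if and only if $A$ and $B$ are equivalent.*

*Proof.* As a function of either index, $\|A^iB^{-j}\|$ changes by a bounded factor at each step, and tends to $0$ at one end and to $\infty$ at the other. The same holds for $\|B^jA^{-i}\|$. Starting from $n_0=0$, we can therefore solve (1.2) successively in both directions. Multiplying consecutive matrices gives $\|A^{n_k-n_{k+1}}\|\le\frac14$ and $\|B^{m_k-m_{k+1}}\|\le\frac14$. Hence both sequences increase strictly.

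For $s\ge0$, both $\|SA^s\|$ and $\|A^sS\|$ lie between $\|S\|/\|A^{-s}\|$ and $\|S\|\|A^s\|$. Thus, when $\|S\|\asymp1$,
$$1+\log^+\|SA^s\|\asymp1+\log^+\|A^sS\|\asymp1+s,\tag{2.1}$$
and likewise for $B$.

Let $T,T'$ be the two matrices in (1.2), and let $\ell=n_{k+1}-n_k$. Then $T^{-1}=T'A^\ell$, and all singular values of $T^{-1}$ are at least $2$. So
$$\ell\asymp\log\|T^{-1}\|\asymp\log|\det T^{-1}|\asymp m_k-cn_k.$$
Since $A^{n_k}B^{-\lfloor cn_k\rfloor}=TB^{m_k-\lfloor cn_k\rfloor}$, (2.1) gives $\omega(n_k)\asymp\ell$. Similarly, $T'^{-1}=A^\ell T$ gives $\ell\asymp cn_{k+1}-m_k$, and hence
$$1+\log^+\|B^{\lfloor cn_{k+1}\rfloor}A^{-n_{k+1}}\|\asymp\ell.$$
The determinant of the last matrix has modulus comparable to one. Therefore the same estimate holds for its inverse, that is, $\omega(n_{k+1})\asymp\ell$. Since $\omega$ has bounded increments, the final assertion also follows.

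By the real Jordan decomposition, $A=A_0e^S$ with commuting factors, where $\{A_0^n:n\in\mathbb Z\}$ is bounded and $S$ is real with real eigenvalues. Write $B=B_0e^{S'}$ in the same way. Then $\|A^nB^{-\lfloor cn\rfloor}\|\asymp\|e^{nS}e^{-cnS'}\|$. The squared Hilbert–Schmidt norm of the last matrix is a finite linear combination of terms $n^re^{\lambda n}$ with $r\in\mathbb N_0$ and $\lambda\in\mathbb R$, and it is bounded away from zero. In each direction it is comparable to its leading term. Taking logarithms gives the three cases. ∎

**Lemma 2.2.** *There are maps $u,u':\mathbb Z\to\mathbb Z$ and $a\in(0,1)$ such that*
$$u(I_k)\subseteq J_k,\quad u(n_k)=m_k,\qquad u'(J_k)\subseteq I_{k+1},\quad u'(m_k)=n_{k+1},$$
*and such that all the norms $\|A^iB^{-u(i)}\|$ and $\|B^jA^{-u'(j)}\|$ lie in $[a,1/a]$. Moreover:*

1. *$u(i)-u(i')\to\infty$ uniformly as $i-i'\to\infty$, and likewise for $u'$.*
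2. *If the spectra of $\varphi_i$ and $\psi_j$ meet, where $i\in I_k$ and $j\in J_{k'}$, then $|k-k'|\lesssim1$.*

*Proof.* For $i\in I_k$, (1.2) gives $\|A^iB^{-m_k}\|\lesssim1$ and $\|A^iB^{-m_{k-1}}\|\gtrsim1$. So $\|A^iB^{-j}\|\asymp1$ for some $j\in J_k$, and $j=m_k$ is allowed when $i=n_k$. This defines $u$, and $u'$ is obtained in the same way. Assertion (1) follows from
$$a\le\|A^{i'}B^{-u(i')}\|\le a^{-1}\|A^{i'-i}\|\,\|B^{u(i)-u(i')}\|.$$
In (2), a common frequency gives $\|A^iB^{-j}\|\gtrsim1$ and $\|B^jA^{-i}\|\gtrsim1$. Hence $j\le u(i)+C$ and $i\le u'(j)+C$, which bounds $|k-k'|$. ∎

## 3. Anisotropic Littlewood–Paley spaces

### 3.1. Moderate functions

A function $h\ge0$ is *$T$-moderate* with constants $(C,\gamma)$ if
$$h(x)\le C\,v(T(x-y))^\gamma h(y)\qquad\text{for all }x,y.$$
An array is *$A$-moderate* if each $F_i$ is $A^i$-moderate, with common constants. Estimates for moderate functions may depend on these constants. Maxima, $\ell^2$-sums and truncations $\min(h,n)$ preserve the constants. The function $P_Th$ is $T$-moderate with constants $(1,N)$.

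If $h$ is $T$-moderate and $\phi\ge0$ is a Schwartz function of integral one, then
$$\phi_T*h\asymp h\lesssim P_Th.\tag{3.1}$$
If $\|ST^{-1}\|\lesssim1$, then $S$-moderate functions are $T$-moderate. Applying this to $w_S$ gives, for every $h$,
$$P_Sh\lesssim P_SP_Th.\tag{3.2}$$

Fix $\theta$ with $\widehat\theta\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\theta*\varphi=\varphi$, and put $\theta_i=\theta_{A^i}$. Since $|\theta|\lesssim w$, we have $|f*\varphi_i|\lesssim P_{A^i}(f*\varphi_i)$. The right side is moderate with constants $(1,N)$, so
$$|f*\varphi_i|\le\varphi^{**}_{i,\gamma}f\lesssim P_{A^i}(f*\varphi_i),\qquad\gamma\ge N.\tag{3.3}$$
Finally, $w\lesssim\sum_{n\ge0}\|A^{-n}\|^N1_{A^n\mathbb B}$. Hence
$$P_{A^i}h\lesssim M_Ah\quad\text{if}\quad\sum_{n\ge0}b^n\|A^{-n}\|^N<\infty.\tag{3.4}$$

### 3.2. Analysis and synthesis

**Lemma 3.1.** *Let $X$ satisfy (1.1), and let $N>\beta+d$. There is a lattice quasi-norm $\|\cdot\|_A$ on arrays such that*
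$$\|P^AF\|_A\asymp\|F\|_A,\qquad\|f\|_X\asymp\|(f*\varphi_i)_i\|_A.$$

*Proof.* Put
$$\mathcal A_Th(x)=\sup_y\,v(T(x-y))^{-\beta}\,|\det T|\int_{y+T^{-1}\mathbb B}|h|,\qquad\|F\|_A=\|(\mathcal A_{A^i}F_i)_i\|_Y.$$
A finite covering shows $\mathcal A_{A^{i+1}}h\asymp\mathcal A_{A^i}h$, which gives shift invariance. The other lattice properties are inherited from $Y$.

The remaining claims follow from pointwise estimates. By scaling we may take $T$ to be the identity and omit it. Since $w*1_{\mathbb B}\asymp w$ and $N>\beta+d$,
$$\int_{x+\mathbb B}|h|\lesssim Ph(x)\lesssim\mathcal Ah(x).$$
The function $Ph$ is moderate, and $\mathcal Ah$ is moderate with constants $(1,\beta)$. Therefore
$$\mathcal Ah\lesssim\mathcal APh\lesssim\mathcal A\mathcal Ah\lesssim\mathcal Ah.$$
For $g=f*\varphi$, (3.3) gives $|g|\lesssim\mathcal Ag$, and so $\varphi^{**}_{0,\beta}f\lesssim\mathcal Ag$. The reverse inequality is immediate. ∎

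For $0<r<1$, define the annuli
$$K_i^A(r)=\{\xi:r\le|(A^*)^{-i}\xi|\le1/r\}.$$
They are disjoint when their indices differ by a sufficiently large amount, depending on $r$.

**Lemma 3.2.** *Let $X$ be an $A$-space, and fix $r$.*

1. *If $\chi^{(i)}\in\mathcal S$ has spectrum in $K_i^A(r)$ and $|\chi^{(i)}|\lesssim w_{A^i}$, then $\|(g*\chi^{(i)})_i\|_A\lesssim\|g\|_X$.*
2. *For $L$ large, let $g=\sum_ig_i$ be a sum over a finite $L$-separated set, where $g_i$ is bounded with spectrum in $K_i^A(r)$. Then $\|g\|_X\asymp\|(g_i)_i\|_A$.*

*Proof.* For a fixed $l_0$, we have $g*\chi^{(i)}=\sum_{|l|\le l_0}g*\varphi_{i+l}*\chi^{(i)}$. Its modulus is at most a constant times $\sum_{|l|\le l_0}P_{A^{i+l}}(g*\varphi_{i+l})$. Lemma 3.1 and shift invariance give (1).

Likewise, $|g*\varphi_i|\lesssim\sum_{|l|\le l_0}P_{A^{i+l}}g_{i+l}$, which gives the upper bound for $\|g\|_X$ in (2). For the lower bound, choose $\chi\in\mathcal S$ with spectrum in $K_0^A(r/2)$ and $\widehat\chi=1$ on $K_0^A(r)$. For $L$ large, $g_i=g*\chi_{A^i}$ at each index in the sum. Now apply (1). ∎

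Part (2) also holds for $\mathbb C^2$-valued functions, with $\|g\|_X$ the sum of the quasi-norms of the components.

### 3.3. Singular integrals

**Proposition 3.3.** *If $X$ has the Fatou property and $\mathrm{CZ}_m(A)$ is uniformly bounded on $X$, then $X$ is an $A$-space.*

*Proof.* Take $N$ large in terms of $A$ and $m$, and then take $\Lambda$ large. Define
$$\|F\|_Y=\sup_{l\in\mathbb Z}\,\sup_G\ \Lambda^{-|l|}\Big\|\sum_i\theta_{i+l}*G_i\Big\|_X,$$
where $G$ ranges over bounded complex arrays with compact support in $\mathbb R^d\times\mathbb Z$ and $|G|\le|F|$. This is a monotone, shift-invariant quasi-norm. It is definite because each $\widehat{G_i}$ is analytic. Its Fatou property follows from that of $X$ and dominated convergence. Truncating $f=\sum_i\theta_i*(f*\varphi_i)$ in space and in $i$ gives $\|f\|_X\le\|(\varphi^{**}_{i,N}f)_i\|_Y$.

Conversely, let $G$ be as above, with $|G_i|\le\varphi^{**}_{i,N}f$. By (3.3) and compactness, for sufficiently large $R$,
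$$|G_i|\lesssim P_{A^i}\big(1_{R\mathbb B}\,(f*\varphi_i)\big)$$
with a constant independent of $f$ and $G$. So there are compactly supported, uniformly bounded functions $\zeta_i,\zeta_i'$, only finitely many of them non-zero, such that $\sum_i\theta_{i+l}*G_i=Tf$, where
$$Tg=\sum_i\theta_{i+l}*\Big(\zeta_i\cdot\big(w_{A^i}*(\zeta_i'\cdot(g*\varphi_i))\big)\Big).$$
The kernel of $T$ is Schwartz, with vanishing moments in each variable. Young's inequality and Plancherel's theorem give $\|T\|_{L^2\to L^2}\lesssim1$.

The kernel of the $i$-th term is $b^ik_i(A^ix,A^iy)$, where $|\partial^\mu k_i(x,y)|\lesssim\Lambda^{|l|}w(x-y)$ for $|\mu|\le m$. For $N$ large,
$$\sup_{\rho_A(z)=1}\ \sum_{j\in\mathbb Z}b^j(1+\|A^j\|)^mw(A^jz)<\infty.$$
Hence a fixed multiple of $\Lambda^{-|l|}T$ lies in $\mathrm{CZ}_m(A)$. This proves $\|(\varphi^{**}_{i,N}f)_i\|_Y\lesssim\|f\|_X$. ∎

## 4. Necessary conditions

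This section proves the following theorem.

**Theorem 4.1.** *Let $X$ be both an $A$-space and a $B$-space.*

1. *There is a lattice of arrays $E$ satisfying (1.3) such that $\|f\|_X\asymp\|\Sigma_A(f*\varphi_i)_i\|_E$.*
2. *If $A,B$ are non-equivalent and $X$ is $A$-homogeneous, then the same holds with a lattice $E$ on $\mathbb R^d$ and with $\Sigma$ in place of $\Sigma_A$ and $\Sigma_B$.*

### 4.1. Preparations and notation

Fix $N$ large enough for Lemma 3.1 to provide both $\|\cdot\|_A$ and $\|\cdot\|_B$. With $u,u',a$ from Lemma 2.2, put
$$(UF)_j=\Big(\sum_{u(i)=j}|F_i|^2\Big)^{1/2},\qquad(U'G)_i=\Big(\sum_{u'(j)=i}|G_j|^2\Big)^{1/2}.$$
Then $U$ maps $A$-moderate arrays to $B$-moderate arrays, and $U'$ does the reverse. Also,
$$\Sigma_BU=\Sigma_A,\qquad\Sigma_AU'=\tau\Sigma_B.\tag{4.1}$$

Choose $\xi_i$ with $|(A^*)^{-i}\xi_i|=1$ and $|(B^*)^{-u(i)}\xi_i|=\|A^iB^{-u(i)}\|$. Put $W_i=\xi_i+\frac12(A^*)^i\mathbb B$. The triangle inequality gives
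$$W_i\subseteq K_i^A(1/2),\qquad W_i+\tfrac a4(B^*)^{u(i)}\mathbb B\subseteq K^B_{u(i)}(a/4).\tag{4.2}$$
Fix a Schwartz function $\phi\ge0$ of integral one with spectrum in $\frac a4\mathbb B$.

In the array estimates below, the Fatou property allows us to assume that $F$ is non-negative and bounded, with finitely many non-zero entries. Splitting the indices into residue classes, we may also assume that these entries are $L$-separated, for any fixed $L$. We call such an array *reduced*. By Lemma 2.2(1), the images of its indices under $u$ are as separated as required once $L$ is large.

### 4.2. Norm estimates for auxiliary functions

**Lemma 4.2.** *For all arrays, $\|F\|_A\lesssim\|UF\|_B$ and $\|G\|_B\lesssim\|U'G\|_A$. These are equivalences when $F$ is $A$-moderate and $G$ is $B$-moderate.*

*Proof.* By symmetry it suffices to treat a reduced array $F$. Suppose first that $F$ is moderate, and put
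$$g=\sum_ie_{\xi_i}\,(\phi_{A^i}*F_i).\tag{4.3}$$
The $i$-th term has spectrum in $W_i$ and modulus comparable to $F_i$. By (4.2), Lemma 3.2(2) applies for both matrices. It gives $\|F\|_A\asymp\|g\|_X\asymp\|UF\|_B$.

For general $F$, put $H_i=P_{B^{u(i)}}F_i$ and use instead
$$g=\sum_ie_{\xi_i}\,(\phi_{B^{u(i)}}*H_i).$$
Then $\|g\|_X\asymp\|P^BUF\|_B\asymp\|UF\|_B$. For $i$ in the support of $F$, let $\chi^{(i)}=e_{\xi_i}\phi_{A^i}$. Its spectrum lies in $W_i$, so it misses the spectra of the other terms of $g$. Thus
$$|g*\chi^{(i)}|=\phi_{A^i}*\phi_{B^{u(i)}}*H_i\asymp\phi_{A^i}*H_i.$$
Since $w*\phi\asymp w$, (3.2) yields
$$P_{A^i}(g*\chi^{(i)})\asymp P_{A^i}H_i\gtrsim P_{A^i}F_i.$$
Lemmas 3.1 and 3.2(1) now give $\|F\|_A\lesssim\|g\|_X$. ∎

The next construction replaces Khintchine's inequality by a pointwise identity.

**Lemma 4.3.** *Given $(C,\gamma)$, there are $\Lambda,L$ with the following property. Let $\Gamma$ be finite and $L$-separated. For $i\in\Gamma$, let $F_i$ be positive, bounded and $A^i$-moderate with constants $(C,\gamma)$. Then there are $g_i:\mathbb R^d\to\mathbb C^2$ with spectrum in $W_i$ such that, everywhere,*
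$$\Lambda^{-1}F_i\le|g_i|\le\Lambda F_i,\qquad\Big|\sum_{i\in\Gamma}g_i\Big|^2=\sum_{i\in\Gamma}|g_i|^2.$$

*Proof.* Choose $\Lambda$ so that $\Lambda^{-1}h\le\phi_T*h\le\Lambda h$ whenever $h$ is $T$-moderate with constants $(C,2\gamma+1)$. For the first index, take $g_i=(e_{\xi_i}(\phi_{A^i}*F_i),0)$.

Suppose the construction is complete for the indices $l<i$ in $\Gamma$, and put $R=\sum_{l<i}g_l$. We claim that $|R|$ is $A^i$-moderate with constants $(1,\gamma+1)$.

The spectrum of $g_l$ lies in $\frac32(A^*)^l\mathbb B$. Write $g_l=g_l*\chi_{A^l}$ for a fixed $\chi\in\mathcal S$, differentiate, and use $|g_l|\le\Lambda F_l$. This gives
$$|g_l(x)-g_l(y)|\le C_1\Lambda\,|A^l(x-y)|\,v(A^l(x-y))^\gamma F_l(y),$$
where $C_1$ depends only on $C,\gamma,d$. Choose $L$ so that $\varepsilon=\sup_{n\ge L}\|A^{-n}\|$ satisfies $\varepsilon\le\frac16$ and $C_1\Lambda^2\varepsilon\le1$. With $t=|A^i(x-y)|$, we have $|A^l(x-y)|\le\varepsilon t$. Hence
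$$|g_l(x)|\le\big(1+t(1+t)^\gamma\big)|g_l(y)|\le(1+t)^{\gamma+1}|g_l(y)|.$$
The claim follows from $|R|^2=\sum_{l<i}|g_l|^2$.

Consequently $F_i/|R|$ is $A^i$-moderate with constants $(C,2\gamma+1)$. Write $R=(R_1,R_2)$ and define
$$g_i=e_{\xi_i}\,\Big(\phi_{A^i}*\frac{F_i}{|R|}\Big)\,\big(-\overline{R_2},\overline{R_1}\big).$$
The choice of $\Lambda$ gives the required bounds on $|g_i|$. The vector $g_i(x)$ is orthogonal to $R(x)$ in $\mathbb C^2$, which gives the identity. Finally, the second and third factors each have spectrum in $\frac14(A^*)^i\mathbb B$. So $g_i$ has spectrum in $W_i$. ∎

For a sequence of functions $h=(h_k)_{k\in\mathbb Z}$, define
$$\mathcal N(h)=\Big\|\sum_kh_k\delta_{n_k}\Big\|_A.$$
The following proposition is the central step. It replaces every block by a single scale.

**Proposition 4.4.** *If $F$ is $A$-moderate, then $\|F\|_A\asymp\mathcal N(\Sigma_AF)$.*

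*Proof.* For a small $\varepsilon\in(0,1)$, choose $\eta_k$ with
$$|(B^*)^{-m_{k-1}}\eta_k|=\varepsilon,\qquad|(A^*)^{-n_k}\eta_k|=\varepsilon\|B^{m_{k-1}}A^{-n_k}\|\in[a\varepsilon,\varepsilon/a].$$
For $i\in I_k$ we have $u(i)>m_{k-1}$. We can therefore fix $\varepsilon$ so that
$$\eta_k\in\tfrac a4(B^*)^{u(i)}\mathbb B\qquad\text{for all }k\text{ and all }i\in I_k.\tag{4.4}$$

Now take $L$ large. Suppose that, for one fixed $0\le l<L$, the only non-zero entry of $F$ in each $I_k$ is at $n_k-l$. Then the assertion is just shift invariance of $\|\cdot\|_A$. After splitting off these $L$ parts, we may assume that $F$ is reduced and that its non-zero entries in $I_k$ satisfy $i\le n_k-L$. The endpoints $n_k$ of the blocks on which $F$ is non-zero are then $L$-separated.

Apply Lemma 4.3 in each such block, and put
$$R^{(k)}=\sum_{i\in I_k}g_i,\qquad g=\sum_ke_{\eta_k}R^{(k)}.$$
We compute $\|g\|_X$ in two ways.

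By (4.2) and (4.4), $e_{\eta_k}g_i$ has spectrum in $K^B_{u(i)}(a/4)$. Its modulus is comparable to $F_i$. Lemmas 3.2(2) and 4.2 give
$$\|g\|_X\asymp\|UF\|_B\asymp\|F\|_A.$$

On the other hand, for $L$ large the spectrum of $R^{(k)}$ lies in $\frac{a\varepsilon}2(A^*)^{n_k}\mathbb B$. Hence $e_{\eta_k}R^{(k)}$ has spectrum in the single annulus $K^A_{n_k}(a\varepsilon/2)$. By Lemma 4.3, its modulus is comparable to $(\Sigma_AF)_k$. Lemma 3.2(2) gives $\|g\|_X\asymp\mathcal N(\Sigma_AF)$. ∎

Call $h$ *block-moderate* if each $h_k$ is $A^{n_k}$-moderate, with common constants. Since $u'(u(n_k))=n_{k+1}$, two applications of Lemma 4.2 show
$$\mathcal N(h)\lesssim\mathcal N(\tau h),\quad\text{with equivalence if $h$ is block-moderate.}\tag{4.5}$$
Put $h_k^\sharp=P_{A^{n_k}}h_k$. Lemma 3.1 gives $\mathcal N(h^\sharp)\asymp\mathcal N(h)$.

**Corollary 4.5.** *For every array $F$, one has $\|F\|_A\lesssim\mathcal N(\Sigma_AF)$.*

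*Proof.* Put $\widetilde F_i=P_{A^{n_k}}F_i$ for $i\in I_k$. By (3.2) and Lemmas 3.1 and 4.2,
$$\|F\|_A\lesssim\|\widetilde F\|_A\lesssim\|U'U\widetilde F\|_A.$$
The entries of $U'U\widetilde F$ in $I_{k+1}$ are $A^{n_k}$-moderate, so this array is $A$-moderate. Also, $\Sigma_A\widetilde F$ is block-moderate. Proposition 4.4, (4.1) and (4.5) give
$$\|U'U\widetilde F\|_A\asymp\mathcal N(\tau\Sigma_A\widetilde F)\asymp\mathcal N(\Sigma_A\widetilde F).$$
Finally, Minkowski's inequality gives $\Sigma_A\widetilde F\le(\Sigma_AF)^\sharp$. ∎

### 4.3. The general case

*Proof of Theorem 4.1(1).* The sequences $\tau^lh^\sharp$, $l\ge0$, are block-moderate with constants independent of $h$ and $l$. By (4.5), there is $\Lambda\ge1$ with $\mathcal N(\tau^lh^\sharp)\le\Lambda^l\mathcal N(h^\sharp)$. Define
$$\|h\|_E=\sup_{l\ge0}\Lambda^{-l}\mathcal N(\tau^lh).$$
The shift $\tau$ is bounded by construction, and $\tau^{-1}$ is bounded by (4.5). So $E$ is a lattice of arrays, and $\mathcal N(h)\le\|h\|_E$. If $h$ is block-moderate, then $h\lesssim h^\sharp$, and hence
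$$\|h\|_E\lesssim\|h^\sharp\|_E=\mathcal N(h^\sharp)\asymp\mathcal N(h).$$
Proposition 4.4 and Corollary 4.5 therefore give
$$\|F\|_A\lesssim\|\Sigma_AF\|_E,\quad\text{with equivalence if $F$ is $A$-moderate.}\tag{4.6}$$

All assertions follow from (4.6). First,
$$\|\Sigma_AP^AF\|_E\asymp\|P^AF\|_A\asymp\|F\|_A\lesssim\|\Sigma_AF\|_E.$$
For $F=(f*\varphi_i)_i$, (3.3) reverses the last inequality. This proves the formula for $\|f\|_X$. Second, (4.1) and Lemma 4.2 give
$$\|\Sigma_BP^BG\|_E\asymp\|U'P^BG\|_A\asymp\|G\|_B\lesssim\|U'G\|_A\lesssim\|\Sigma_BG\|_E.$$
Thus (1.3) holds. ∎

### 4.4. The homogeneous case

*Proof of Theorem 4.1(2).* Define $(D^nF)_{i+n}=F_i(A^n\cdot)$. For a reduced moderate array, apply Lemma 3.2(2) to the function $g$ in (4.3) and to $g(A^n\cdot)$. This gives
$$\|D^nF\|_A\asymp\lambda_n\|F\|_A,$$
uniformly in $n$. The estimate extends to all moderate arrays. Since $D^n$ commutes with $P^A$, it extends to all arrays.

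Suppose the non-zero entries of $F$ lie in $[n',n]$. By Lemma 2.1, some $I_k$ has more than $n-n'$ elements. The array $D^{n_k-n}F$ is supported in this block. Apply Proposition 4.4 and Corollary 4.5 to it and dilate back. We obtain
$$\|F\|_A\lesssim\|(\Sigma F)\delta_n\|_A,\quad\text{with equivalence if $F$ is $A$-moderate,}$$
uniformly in $n'$ and $n$. In particular, $\|h\delta_i\|_A\lesssim\|h\delta_n\|_A$ for $i\le n$.

Define a lattice on $\mathbb R^d$ by
$$\|h\|_E=\sup_{n\in\mathbb Z}\|h\delta_n\|_A.$$
The preceding estimates give (4.6) with $\Sigma$ in place of $\Sigma_A$, first for finitely many entries and then, by the Fatou property, for all arrays. Since $\Sigma U'=\Sigma$, the last paragraph of Section 4.3 applies without change. ∎

## 5. Sufficient conditions

The next theorem identifies the spaces obtained in Section 4.

**Theorem 5.1.**

1. *If a lattice of arrays $E$ satisfies (1.3), then*
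$$\|(f*\Phi_k)_k\|_E\asymp\|\Sigma_A(f*\varphi_i)_i\|_E\asymp\|\Sigma_B(f*\psi_j)_j\|_E,$$
*and this quasi-norm defines both an $A$-space and a $B$-space.*
2. *A lattice $E$ on $\mathbb R^d$ satisfies $\|\Sigma P^AF\|_E\lesssim\|\Sigma F\|_E$ for some $N>d$ if and only if it satisfies the Fefferman–Stein inequality for $A$. In that case, $\|\Sigma(f*\varphi_i)_i\|_E$ defines an $A$-space $H_E(A)$, and $f\mapsto f+\mathcal P$ is an isomorphism of $E$ onto $H_E(A)$.*

*Proof.* (1) By Lemma 2.2(2), there is $L$ such that $f*\varphi_i=f_k*\varphi_i$ for $i\in I_k$, where $f_k=\sum_{|l|\le L}f*\Psi_{k+l}$. Also, $f*\Phi_k=\sum_{i\in I_k}\theta_i*(f*\varphi_i)$. Proposition A.1(b), then (a), and shift invariance give
$$\|(f*\Phi_k)_k\|_E\lesssim\|\Sigma_A(f*\varphi_i)_i\|_E\lesssim\|(f*\Psi_k)_k\|_E.$$
The same argument for $B$ leads from the last quantity back to the first. By (3.3) and (1.3), the pieces $f*\varphi_i$ and $f*\psi_j$ may be replaced by their Peetre maximal functions of any exponent at least $N$. Finally, $\|\Sigma_A\cdot\|_E$ and $\|\Sigma_B\cdot\|_E$ are lattice quasi-norms on arrays, because a shift moves each index by at most one block.

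(2) The equivalence of the two conditions follows from (3.4), Proposition A.1(c) and the Fatou property. Assume they hold. As in (1), $H_E(A)$ is an $A$-space.

Write $P=P_{A^0}$. Since $Ph\ge w\int w|h|$ and $P$ is bounded on $E$, we have $E\hookrightarrow L^1(w\,dx)\subseteq\mathcal S'$. Proposition A.1(a) shows that the map $E\to H_E(A)$ is bounded.

For injectivity, take $F_i=1_{A^{-i}\Omega\setminus A^{-i-1}\Omega}$. Then $\Sigma F\le1$, while $\Sigma P^AF=\infty$ everywhere. Hence $1\notin E$. Since $|f*\chi|\lesssim Pf$ for each $\chi\in\mathcal S$, it follows that
$$\text{no }f\in E\text{ satisfies }|f*\chi|\equiv1\text{ for some }\chi\in\mathcal S.\tag{5.1}$$
In particular, $E$ contains no non-zero polynomial.

For surjectivity, let $f\in H_E(A)$ and $f^{(n)}=\sum_{|i|\le n}f*\varphi_i$. Proposition A.1(b) gives $\|f^{(n)}\|_E\lesssim\|f\|_{H_E(A)}$. Pass to a subsequence along which $wf^{(n)}$ converges weak-$*$ to a finite measure $w\mu$. Then $\mu$ is tempered and $\widehat\mu=\widehat f$ away from the origin, so $\mu$ represents $f$.

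Along this subsequence, put $H=\liminf M_Af^{(n)}$. The Fatou property gives $\|H\|_E\lesssim\|f\|_{H_E(A)}$. Lower semicontinuity of total variation on open sets gives
$$|\mu|(x+A^i\mathbb B)\le|A^i\mathbb B|\,H(x)\qquad\text{for all }x,i.$$
Divide by $|A^i\mathbb B|$, integrate against a non-negative test function, and let $i\to-\infty$. This yields $|\mu|\le H\,dx$. So $\mu$ is a function in $E$, with $\|\mu\|_E\lesssim\|f\|_{H_E(A)}$. ∎

*Proof of Theorem 1.1.* If (1) holds, Theorems 4.1(2) and 5.1(2) give (2). If (2) holds, Theorem 5.1(2) for $B$ gives $X=H_E(B)$, which is a $B$-space. ∎

*Proof of Corollary 1.2.* Apply Proposition 3.3 to both matrices, and then Theorem 1.1. ∎

*Proof of Theorem 1.3.* Combine Theorem 4.1(1), Theorem 5.1(1) and Lemma 2.1. ∎

*Proof of Corollary 1.4.* Suppose the space is a non-zero $B$-space. A non-zero Peetre maximal function dominates a multiple of $v^{-\beta}$, so $v^{-\beta}\in Z$. Fix $k$, and put $\ell=|I_k|$ and $h=v(A^{n_{k-1}}\cdot)^{-\beta}\in Z$. In the notation of Lemma 3.1, $\mathcal A_{A^i}h\asymp h$ for $i\in I_k$. Proposition 4.4, applied to $F_i=t_ih$ on $I_k$, gives
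$$\|(\sigma_it_i)_{i\in I_k}\|_{\ell^q}\asymp\sigma_{n_k}\|(t_i)_{i\in I_k}\|_{\ell^2},\qquad t_i\ge0,$$
uniformly in $k$. Unit vectors give $\sigma_i\asymp\sigma_{n_k}$. Since $\ell$ is unbounded, constant vectors give $q=2$.

Now let $Z=L^p$. In the Besov case, take $F_i=h(\cdot-x_i)$ on $I_k$ and move the points $x_i$ far apart. Proposition 4.4 gives $\ell^{1/2}\asymp\ell^{1/p}$, so $p=2$.

In the Triebel–Lizorkin case, take $F_i=1_{A^{-n_k}\Omega}$ for $i\in I_k$. Then $\mathcal A_{A^i}F_i\gtrsim b^{i-n_k}$ on the disjoint sets $A^{-i}\Omega\setminus A^{-i-1}\Omega$. Corollary 4.5 gives
$$\sum_{i\in I_k}b^{(n_k-i)(1-p)}\lesssim\ell^{p/2},$$
which excludes $p\le1$.

Conversely, assume (1.4) and $1<p<\infty$. Then $\sigma_{n_k}\asymp\sigma_{n_{k-1}}$, so
$$\|h\|_E=\Big\|\Big(\sum_k\sigma_{n_k}^2|h_k|^2\Big)^{1/2}\Big\|_{L^p}$$
defines a lattice of arrays. It satisfies (1.3) by (3.4) and the Fefferman–Stein inequality in $L^p$, see [8]. Theorem 5.1(1) shows that $\dot{\mathbf F}^\sigma_{L^p,2}(A)$ is a $B$-space. For $p=2$, this is also the Besov space. ∎

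**Remark 5.2.** The spaces $\dot{\mathbf F}^\alpha_{\infty,q}(A)$ and $\dot{\mathbf B}^\alpha_{\infty,q}(A)$ contain $e_\xi$ for $\xi\ne0$. By Theorem 1.1 and (5.1), they are never $B$-spaces for a non-equivalent $B$. With Corollary 1.4 for $\sigma_i=b^{\alpha i}$, this recovers the necessity of equivalence in the homogeneous classifications of [1, 4, 9]. The competing space may now be any $B$-space.

## Appendix A. Singular integrals on lattices

Let $E$ be a lattice of arrays, and let $(I_k)$ be disjoint finite intervals of integers. We also allow a lattice on $\mathbb R^d$ with a single finite interval. Define $\Sigma_A$ using these intervals, and assume
$$\|\Sigma_AP^AF\|_E\lesssim\|\Sigma_AF\|_E.\tag{A.1}$$
All functions below are constructed separately for each $k$, with pointwise bounds uniform in $k$. We therefore omit $k$ and write $I$ for $I_k$. An expression inside $\|\cdot\|_E$ stands for the whole sequence indexed by $k$.

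Choose $N'>N+d$ with $\sum_{n\ge0}b^n\|A^{-n}\|^{N'}<\infty$. Put
$$\widetilde w=v^{-N'},\qquad\widetilde w_i=\widetilde w_{A^i},\qquad M_Ih=\max_{i\in I}\widetilde w_i*|h|.$$

**Proposition A.1.** *Under (A.1), the following hold, with constants that do not depend on the intervals except through the constant in (A.1):*

(a) $\big\|(\sum_{i\in I}|f*\varphi_i|^2)^{1/2}\big\|_E\lesssim\|f\|_E$;

(b) $\big\|\sum_{i\in I}\theta_i*g_i\big\|_E\lesssim\big\|(\sum_{i\in I}|g_i|^2)^{1/2}\big\|_E$;

(c) $\big\|(\sum_\nu(M_Ih_\nu)^2)^{1/2}\big\|_E\lesssim\big\|(\sum_\nu|h_\nu|^2)^{1/2}\big\|_E$.

By Christ's construction [5, Theorem 11], with generations repeated if necessary, there are successively finer partitions $\mathcal D_i$ of $\mathbb R^d$, up to null sets, such that
$$\operatorname{diam}(A^iQ)\lesssim1,\qquad|Q|\asymp b^{-i}\qquad(Q\in\mathcal D_i).$$
We use only the generations $i\in I$, and each cube is considered together with its generation. Write $\langle h\rangle_Q$ for the average over $Q$.

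A family $\mathcal F$ of cubes, distinct as sets, is *sparse* if the sets
$$Q^\circ=Q\setminus\bigcup\{R\in\mathcal F:R\subsetneq Q\}$$
satisfy $|Q^\circ|\ge|Q|/2$. These sets partition $\bigcup\mathcal F$. Let $h_Q\ge0$ be supported in $Q\in\mathcal F$. Grouping these functions by generation and applying (A.1) gives
$$\Big\|\Big(\sum_Q\langle h_Q\rangle_Q^21_Q\Big)^{1/2}\Big\|_E\lesssim\Big\|\Big(\sum_Qh_Q^2\Big)^{1/2}\Big\|_E.\tag{A.2}$$

**Lemma A.2.** *For every sparse family $\mathcal F$ and every $h\ge0$,*
$$\Big\|\sum_{Q\in\mathcal F}\langle h\rangle_Q1_Q\Big\|_E+\|M_Ih\|_E\lesssim\|h\|_E.$$

*Proof.* We may assume $h$ is bounded. All sums over cubes are over $\mathcal F$.

*Step 1.* For $y\in Q$, let $n_Q(y)$ count the cubes $R\in\mathcal F$ with $y\in R\subseteq Q$. Put
$$G_s=\sum_Q\langle n_Q^{-s}h\rangle_Q1_{Q^\circ}.$$
Since $\sum_{Q\ni y}n_Q(y)^{-4/3}\lesssim1$, (A.2) with $h_Q=n_Q^{-2/3}h1_Q$ gives $\|G_{2/3}\|_E\lesssim\|h\|_E$.

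For $s\in\{2/3,1/3\}$, take instead
$$h_R=\sum_{Q\subseteq R}\big\langle n_R^{-2/3}n_Q^{-s}h\big\rangle_Q1_{Q^\circ}.$$
Minkowski's inequality on each $Q^\circ$ gives $(\sum_Rh_R^2)^{1/2}\lesssim G_s$. By sparseness,
$$\langle h_R\rangle_R\ge\frac12\Big\langle h\,n_R^{-2/3}\sum_{j=1}^{n_R}j^{-s}\Big\rangle_R\ge\frac12\big\langle n_R^{1/3-s}h\big\rangle_R.$$
Thus (A.2) gives $\|G_{s-1/3}\|_E\lesssim\|G_s\|_E$. It follows that $\|G_0\|_E\lesssim\|h\|_E$.

*Step 2.* We use a binomial iteration, which also appears in [14]. For numbers $t_Q\ge0$, put $(\mathcal Ht)_Q=(\sum_{R\supseteq Q}t_R^2)^{1/2}$. Applying (A.2) to $t_Q1_{Q^\circ}$ shows that $\mathcal H$ is bounded for the quasi-norm $\|\sum_Qt_Q1_{Q^\circ}\|_E$.

If $Q=Q_0\subsetneq Q_1\subsetneq\cdots$ are the members of $\mathcal F$ containing $Q$, then
$$(\mathcal H^3t)_Q^2=\sum_j\binom{j+2}2t_{Q_j}^2.$$
By Cauchy–Schwarz, $\sum_jt_{Q_j}\le\sqrt2\,(\mathcal H^3t)_Q$. Hence $\|\sum_Qt_Q1_Q\|_E\lesssim\|\sum_Qt_Q1_{Q^\circ}\|_E$. With Step 1, this proves the sparse bound.

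*Step 3.* Start with all cubes of generation $\min I$. Whenever $Q$ has been selected, select its first descendants $R$ with $\langle h\rangle_R>2\langle h\rangle_Q$. This produces a sparse family. Let $F_l$ be the sum of $\langle h\rangle_Q1_{Q^\circ}$ over its cubes of generation $l$, so that $\Sigma_AF=G_0$.

For $R\in\mathcal D_i$, comparison with its last selected ancestor gives
$$\langle h\rangle_R\lesssim H_i:=\max_{l\in I,\ l\le i}P_{A^l}F_l\quad\text{on }R.$$
The kernel $\widetilde w_i(x-\cdot)$ has comparable values on each such $R$. Also, $H_i$ is $A^i$-moderate with exponent $N<N'-d$. Therefore
$$\widetilde w_i*h\lesssim\widetilde w_i*H_i\lesssim H_i\le\Sigma_AP^AF.$$
Now (A.1) and Step 1 prove the maximal bound. ∎

*Proof of Proposition A.1.* In (c) it suffices to treat finite sums. Each assertion then concerns an operator $Tf=\sum_{i\in I}K_i*f$ between functions with values in finite-dimensional normed spaces. The three cases are $\mathbb C\to\ell^2(I)$, $\ell^2(I)\to\mathbb C$ and $\ell^2\to\ell^2(\ell^\infty(I))$. In each case,
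$$K_i=(k^{(i)})_{A^i},\qquad\|k^{(i)}\|+\|\nabla k^{(i)}\|\lesssim\widetilde w.$$
The operator is uniformly bounded on $L^2$, by Plancherel's theorem in (a) and (b), and by (3.4) and the maximal theorem in (c).

Let $x,x',x''$ lie in a set $Q$ with $\operatorname{diam}(A^lQ)\lesssim1$. Put $\widetilde Q=Q+A^{-l}\mathbb B$. Then
$$\begin{aligned}
\|K_i(x-y)-K_i(x'-y)\|&\lesssim\|A^{i-l}\|\,\widetilde w_i(x''-y)&&(i<l),\\
\|K_i(x-y)\|&\lesssim b^{i-l}\|A^{l-i}\|^{N'}\,\widetilde w_l(x''-y)&&(i\ge l,\ y\notin\widetilde Q).
\end{aligned}\tag{A.3}$$
The coefficients are summable in $i$. Integrating in $y$ gives Hörmander's condition. An $L^2$-bounded vector-valued operator satisfying this condition on a space of homogeneous type is of weak type $(1,1)$, with a constant independent of the normed spaces [8, Theorem 1.1].

Assume $\||f|\|_E<\infty$. Put $H=M_I|f|$, which is finite by Lemma A.2, and $\mu_Q=\inf_QH$. For $Q\in\mathcal D_l$, choose $x_Q\in Q$ and set
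$$c_Q=\sum_{i\in I,\ i<l}K_i*(f1_{\mathbb R^d\setminus\widetilde Q})(x_Q).$$
By (A.3), $|Tf-T(f1_{\widetilde Q})-c_Q|\lesssim\mu_Q$ on $Q$. Also, $\int_{\widetilde Q}|f|\lesssim|Q|\mu_Q$. The weak type estimate shows that, for any $\varepsilon>0$, there is $t$ such that
$$V_Q=\{x\in Q:|Tf(x)-c_Q|>t\mu_Q\}\quad\text{satisfies}\quad|V_Q|\le\varepsilon|Q|.$$
In the first generation, $c_Q=0$. In the last generation $l=\max I$, we have $|T(f1_{\widetilde Q})|\lesssim\sum_{i\le l}b^i\int_{\widetilde Q}|f|\lesssim\mu_Q$. There, $|Tf-c_Q|\lesssim\mu_Q$ on all of $Q$.

We finish with a stopping argument of Lerner's type [10]. Let $C_0\ge1$ bound the ratio of the measures of a parent and a child. Put $\lambda=1/(2C_0)$ and $\varepsilon=\lambda/2$. Start with all cubes of the first generation. Whenever $Q$ has been selected, select its first descendants $R$ with $|R\cap V_Q|>\lambda|R|$. Their total measure is at most $|Q|/2$, so the resulting family $\mathcal F$ is sparse.

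Each such $R$ satisfies $|R\cap V_Q|\le|R|/2$. So does every last-generation cube $R\subseteq Q^\circ$. In both cases $R$ contains a point outside $V_Q\cup V_R$, and hence
$$|c_R-c_Q|\le t(\mu_Q+\mu_R)\le2t\mu_R.$$
Summing along the selected cubes containing a point gives
$$|Tf|\lesssim H+\sum_{Q\in\mathcal F}\langle H\rangle_Q1_Q\quad\text{almost everywhere}.$$
Lemma A.2 now yields $\||Tf|\|_E\lesssim\|H\|_E\lesssim\||f|\|_E$. ∎
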